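\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\rB}{\mathrm B}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\GW}{\mathrm{GW}}
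\newcommand{\tK}{\widetilde{\mathrm K}}
\newcommand{\tKH}{\widetilde{\mathrm{KH}}}
\newcommand{\tKU}{\widetilde{\mathrm{KU}}{}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hyp}{hyp}

\begin{document}

\title[The Motivic Segal--Becker Splitting]{The Motivic Segal--Becker Splitting for Algebraic and Hermitian K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshua and Pelaez showed that over a field, with its characteristic exponent inverted, the map $\rQ(\rB\Gm)\to\BGL_\infty$ is surjective on homotopy classes of maps out of compact motivic spaces. We construct a section. It exists with no prime inverted, over every quasi-compact quasi-separated derived scheme, and before $\A^1$-localization. No section is additive if the base has a real point. We also prove the analogues for Hermitian K-theory: the symplectic one over $\Z$ and the orthogonal one over $\Z[1/2]$.
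\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction
\vskip .1cm
2. The splitting for algebraic K-theory
\vskip .1cm
3. The splittings for Hermitian K-theory
\vskip .1cm
4. The motivic transfer with compact supports

\section{\bf Introduction}

In 1973 Segal \cite{Se} proved that the infinite loop map $\rQ(\C\PP^\infty)\to\mathrm{BU}$ determined by the Hopf bundle has a section, and that its fibre has finite homotopy groups. Becker \cite{Be} reproved the splitting by means of the transfer, and extended it to $\rQ(\mathbb H\PP^\infty)\to\BSp$ and $\rQ(\BO(2))\to\BO$.

Joshua and Pelaez \cite[Theorem 1.1]{JP} obtained a motivic counterpart. Over a field, with the characteristic inverted if it is positive, they show that
\begin{equation}\label{JP.map}
\lambda_*:[\mathcal X,\rQ(\rB\Gm)]\to[\mathcal X,\BGL_\infty]
\end{equation}
is onto for every \emph{compact} pointed motivic space $\mathcal X$. In the remarks after their theorem they leave two problems open: whether the surjection splits, and whether there is an analogue for Hermitian K-theory. We solve the first in general, and the second apart from the orthogonal case when $2$ is not invertible. Related motivic results are Kleen's stable decomposition of $\BGL_n$ \cite{Kl}, and an $\ell$-complete lift, by Bachmann, Burklund and Xu, of a classical splitting map built from the transfers for normalizers of maximal tori \cite[Theorem 4.16]{BBX}. In topology, Schwede \cite{Schw} has recently proved a Real-global form of the splitting.

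Let $X$ be a quasi-compact quasi-separated (qcqs) derived scheme. We write $\MS(X)$ for the category of non-$\A^1$-invariant motivic spectra of Annala, Hoyois and Iwasa \cite{AI, AHI1, AHI2}, and $\SH(X)$ for its $\A^1$-localization, the usual stable motivic category. For a pointed smooth stack $\mathcal P$, put
\[
\rQ^{\MS}(\mathcal P)(X)=\Map_{\MS(X)}(\one,\Si\mathcal P),\qquad
\rQ(\mathcal P)(X)=\Map_{\SH(X)}(\one,\Si\mathcal P).
\]
On the category $\Sm_S$ of smooth schemes over a base $S$, these functors restrict to $\Omega^\infty\Si\mathcal P$. The spectrum $\KGL$ represents algebraic K-theory in $\MS$ and homotopy K-theory in $\SH$. Let $\tK$ and $\tKH$ be the rank zero parts of the corresponding spaces. If $L$ is the universal line bundle, the class $[L]-1$ defines a map $\lambda:\Si\rB\Gm\to\KGL$.

\begin{theorem}\label{main.1} (The splitting for algebraic K-theory)
\begin{enumerate}[\rm(i)]
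\item The map $\lambda:\rQ^{\MS}(\rB\Gm)\to\tK$ has a section, as a natural transformation of functors from qcqs derived schemes to pointed spaces.
\item The map $\lambda:\rQ(\rB\Gm)\to\tKH$ has a natural section on qcqs schemes. If $\mathrm F$ is its fibre, then all the groups $\pi_i\mathrm F(X)$ are torsion. In particular, over any regular noetherian base of finite dimension, such as $\Z$ or any field,
\[
\rQ(\rB\Gm)\simeq\BGL_\infty\times\mathrm F,
\]
and \eqref{JP.map} has a natural section for every pointed motivic space $\mathcal X$.
\item If $S$ has an $\R$-point, then neither of these two maps has a section on $\Sm_S$ that is a map of H-spaces.
\end{enumerate}
\end{theorem}

Next let $\KQ$ be the motivic spectrum representing Hermitian K-theory, and let $H$ be the symplectic or symmetric hyperbolic plane. The reduced classes of the tautological forms (see \S\ref{class.sp}) give maps
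\[
\Si\BSp_2\xrightarrow{\ \lambda\ }\Sigma^{4,2}\KQ\xleftarrow{\ \iota\ }\Si\BSp_\infty,\qquad
\Si\BO_2\xrightarrow{\ \lambda\ }\KQ\xleftarrow{\ \iota\ }\Si\BO_\infty .
\]

\begin{theorem}\label{main.2} (The splittings for Hermitian K-theory) Let $S$ be a qcqs scheme.
\begin{enumerate}[\rm(i)]
\item There is a map $s:\Si\BSp_\infty\to\Si\BSp_2$ in $\SH(S)$ with $\lambda s=\iota$.
\item If $2$ is invertible on $S$, there is a map $s:\Si\BO_\infty\to\Si\BO_2$ in $\SH(S)$ with $\lambda s=\iota$.
\item If $S$ is regular, noetherian, separated and of finite dimension, with $2$ invertible, then the maps of motivic spaces
\[
\rQ(\BSp_2)\to\BSp_\infty\quad\text{and}\quad\rQ(\BO_2)\to\BO_\infty
\]
have sections.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. No prime is inverted in the coefficients in either theorem. We do not know whether the orthogonal statement has an analogue when $2$ is not invertible on the base.

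2. The section in Theorem \ref{main.1} is the transfer for the projective bundle. In topology this formula is due to Iriye--Kono \cite{IK}, Symonds \cite{Sy} and Crabb \cite{Cr}.

3. The topological section can be chosen to be a loop map, so Theorem \ref{main.1}(iii) is a real difference from topology. Schwede \cite{Schw} observed that the transfer section fails to be additive in the Real-equivariant setting, and left open whether another section could be additive. Part (iii) answers the motivic form of that question.
\end{remarks}

\emph{The plan of the proofs is as follows.} We regard the transfer as a trace. In section 2 its image in K-theory is the trace of a companion matrix, so no comparison with Gysin maps is needed. The symplectic case, in section 3, is similar. The orthogonal case is harder, because there is no projective bundle theorem and the transfer does not commute with adding a hyperbolic plane. We first lift the tautological class in each rank (Proposition \ref{lift}). Here Becker's argument, as used in \cite{JP}, works after finitely many primes are removed from the base, and those primes are then recovered by a $2$-primary argument. We then make the lifts compatible (Proposition \ref{extend}), using transfers for Grassmannians in the manner of Mitchell and Priddy \cite{MP}. The properties of the transfer used in section 3 are proved in section 4.

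\subsection{Conventions on spectra and traces}
All categories of spaces and spectra are $\infty$-categories, and $\Si$ is the $\PP^1$-suspension spectrum. For a motivic spectrum $Z$ over the base and a scheme $X$ over it, $Z^0(X)$ is the group of maps $\one\to Z$ over $X$.

In a stable presentably symmetric monoidal category, let $M$ be dualizable and let $\alpha:M\to M\otimes Z$ be a map. Its \emph{trace} is
\[
\tr(\alpha):\one\to M^\vee\otimes M\xrightarrow{\alpha}M^\vee\otimes M\otimes Z\to Z,
\]
and $\chi(M)=\tr(\id_M)$. We use three standard facts.
\begin{enumerate}
\item[(T1)] The trace is additive in $\alpha$, natural in $Z$, and preserved by symmetric monoidal functors. One has $\tr(\id_N\otimes\alpha)=\chi(N)\tr(\alpha)$. If $N$ is invertible, then $\chi(N)=\chi(N^{-1})$ and $\chi(N)^2=1$.
\item[(T2)] Let $M'\to M\to M''$ be a cofibre sequence of dualizable objects, and let $(\alpha',\alpha,\alpha'')$ be a coherent map from it to its tensor product with $Z$. Then $\tr\alpha=\tr\alpha'+\tr\alpha''$. For $Z=\one$ this is \cite{May, GPS}. The general case follows by extending scalars to the free commutative algebra on $Z$, of which $Z$ is a retract.
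\item[(T3)] If $Z$ is a module over a commutative algebra $A$, then $\tr(\alpha)$ can be computed in $A$-modules, on $M\otimes A$ or on its dual $\Hom(M,A)$. If the latter is a finite sum of modules $\Sigma^{4i,2i}A$, the trace is the sum of the diagonal entries, since $\chi(\Sigma^{4i,2i}\one)=1$.
\end{enumerate}

\subsection{Classifying spaces and Grassmannians}\label{class.sp}
We write $\rB G$ for the stack of \'etale $G$-torsors, pointed by the trivial torsor, and $\mathrm O_2=\mathrm O(H)$. A \emph{form} is a vector bundle with a nondegenerate bilinear form $b$ that is either alternating or symmetric. In the symmetric case $2$ is assumed invertible. For a form $V$ on $X$, let $Y_k(V)\subset\Gr_k(V)$ be the open subscheme of nondegenerate subbundles of rank $k$, with tautological form $P$. We put
\[
\BGL_\infty=\operatorname*{colim}_n\Gr_n(\cO^{2n}),\qquad
\BSp_\infty\text{ or }\BO_\infty=\operatorname*{colim}_m Y_{2m}(H^{2m}).
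\]
The transition maps add $\cO$, respectively $H$, to the tautological bundle. We rely on the following results.
\begin{enumerate}
\item[(G1)] Over any qcqs derived scheme $S$, the map $\Si\BGL_\infty\to\Si\tK$ is an equivalence in $\MS(S)$. Indeed, $\Gr_n(\cO^\infty)\to\BGL_n$ is an equivalence in $\MS(S)$ \cite[Theorem 5.3]{AHI1}. The map $\operatorname{colim}_n\BGL_n\to\tK$ is Zariski-locally a homology equivalence, by the group completion theorem.
\item[(G2)] If $S$ is regular, noetherian and of finite dimension, then $\BGL_\infty\simeq\tK\simeq\tKH$ as motivic spaces \cite{MV}.
\item[(G3)] $\KQ$ is a commutative algebra in $\SH(\Z)$, stable under base change, with Thom isomorphisms for bundles of trivialized determinant \cite{CHN}. It is therefore symplectically oriented and has Borel classes $b_i$; see \cite{PW1} and \cite[\S2]{KR}. In the symplectic case $\lambda$ and $\iota$ are defined to be $b_1(P)$, using the motivic equivalence $\BSp_2\simeq\operatorname{colim}_mY_2(H^m)$. In the symmetric case they are $[P]-m[H]$, for $P$ of rank $2m$.
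\item[(G4)] For $S$ as in Theorem \ref{main.2}(iii), $\iota$ identifies $\BSp_\infty$ and $\BO_\infty$ with the rank zero parts of $\Omega^\infty\Sigma^{4,2}\KQ$ and $\Omega^\infty\KQ$ \cite{PW2, ST}.
\end{enumerate}
Each map $\Omega^\infty\lambda$ lands in the rank zero part. To see this, compute the rank over an algebraically closed field. It factors through $[\one,\Si\rB G]$ with $G=\Gm$, $\mathrm{Sp}_2$ or $\mathrm{GL}_2$, and this group vanishes in $\SH$ by Morel's connectivity theorem \cite{Mo}.

\section{\bf The splitting for algebraic K-theory: proof of Theorem \ref{main.1}}

Put $E=\Si\rB\Gm\in\MS(\Z)$, and let $X$ be a smooth $\Z$-scheme. A smooth $X$-scheme $Y$ with a line bundle determines a map
\[
m_Y:\Si_+Y\xrightarrow{\Delta}\Si_+Y\otimes\Si_+Y\to\Si_+Y\otimes E
\]
in $\MS(X)$. This is a natural transformation on the category of smooth $X$-schemes over $\rB\Gm$.

Let $V$ be a vector bundle on $X$, and give $\PP(V)=\operatorname{Proj}\operatorname{Sym}V$ the line bundle $\cO(1)$. The object $\Si_+\PP(V)$ is dualizable in $\MS(X)$ \cite[Theorem 1.1]{AHI2}, so we may define
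\[
s(V)=\tr(m_{\PP(V)})\in E^0(X).
\]
By (T1) this class commutes with pullback in $X$. Clearly $s(0)=0$.

\begin{proposition}\label{linear}
If $V$ has rank $n$, then $s(V\oplus\cO)=s(V)$ and $\lambda s(V)=[V]-n$.
\end{proposition}

\begin{proof}
Write $Y=\PP(V\oplus\cO)$. The open subscheme $U=Y-\PP(V)$ is a vector bundle over $X$; denote its zero section by $0$. Consider
\[
c:\Si\bigl(Y/\PP(V)\bigr)\to\Si\bigl(Y/(Y-0)\bigr)\simeq\Si\bigl(U/(U-0)\bigr),
\]
where the equivalence is Zariski excision. Without $\A^1$-invariance $c$ need not be an equivalence, but it has a retraction. Indeed, Tang's Gysin map $\Si_+Y\to\mathrm{Th}_X(V)$ of the zero section has a canonical null-homotopy on $Y-0$, and the restricted null-homotopy on $\PP(V)$ makes
\[
\Si_+\PP(V)\to\Si_+Y\to\mathrm{Th}_X(V)
\]
a cofibre sequence \cite[Theorem 2.3 and Remark 2.5]{AHI2}.

By naturality, $m$ induces maps $m'$ on the source of $c$ and $m''$ on its target, with $(c\otimes E)m'=m''c$. The bundle $\cO(1)$ is trivial on $U$. Hence $m$ is null as a natural transformation on schemes over $U$, and so $m''=0$. Since $c\otimes E$ has a retraction, $m'=0$. Now (T2) gives $s(V\oplus\cO)=s(V)+\tr(m')=s(V)$.

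For the second formula, put $\xi=[\cO(1)]$. By the projective bundle formula, the $\KGL$-module $\Hom(\Si_+\PP(V),\KGL)$ is free on $1,\xi,\dots,\xi^{n-1}$. The Koszul complex gives
\[
\xi^n-[V]\xi^{n-1}+\dots+(-1)^n[\Lambda^nV]=0 .
\]
So multiplication by $\xi$ is a companion matrix with trace $[V]$. By (T1) and (T3), $\lambda s(V)$ is the trace of multiplication by $\xi-1$, which is $[V]-n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main.1}(i).}
By Proposition \ref{linear}, the classes $s(V)$ of the tautological bundles on the schemes $\Gr_n(\cO^{2n})$ are compatible. The Milnor sequence gives a map
\[
s:\Si\BGL_\infty\to E
\]
in $\MS(\Z)$ that restricts to them. The composite $\lambda s$ agrees with the tautological map to $\KGL$ on each finite Grassmannian. The groups $\mathrm K_1$ of these Grassmannians are finite sums of copies of $\mathrm K_1(\Z)=\Z/2$, so the $\lim^1$ term vanishes. Hence $\lambda s$ is the tautological map.

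Pull back $s$, and a homotopy expressing this identity, to every qcqs derived scheme $X$. The unit of the adjunction and (G1) give maps
\[
\tK(X)\to\Map_{\MS(X)}(\one,\Si\tK)\xleftarrow{\ \sim\ }\Map_{\MS(X)}(\one,\Si\BGL_\infty)\xrightarrow{\ s\ }\rQ^{\MS}(\rB\Gm)(X),
\]
natural in $X$. Under (G1) the map $\lambda s$ corresponds to the adjoint of the inclusion $\tK\to\Omega^\infty\KGL$. So the displayed composite is a section of $\lambda$. \qed

\vskip .2cm
\noindent{\bf Proof of Theorem \ref{main.1}(ii).}
Composing the section of (i) with $\A^1$-localization gives a map $\tK\to\rQ(\rB\Gm)$ that lifts $\tK\to\tKH$. Restrict it to schemes of finite type over $\Z$. There $\rQ(\rB\Gm)$ is a cdh sheaf \cite[Proposition 3.7]{Ci}, and $\mathrm{KH}$ is the cdh sheafification of $\mathrm K$ \cite[Theorem 6.3]{KST}. Sheafification is left exact, so $\tKH$ is the sheafification of the presheaf of spaces $\tK$. Our map therefore extends to a section $\tKH\to\rQ(\rB\Gm)$.

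Both functors turn cofiltered limits with affine transition maps into colimits \cite[Appendix C]{Ho}. So the section extends to all qcqs schemes by left Kan extension. Since $\lambda$ is a map of grouplike H-spaces, a section gives $\rQ(\rB\Gm)\simeq\tKH\times\mathrm F$. The statement for regular bases follows from (G2).

The group $\pi_i\mathrm F(X)$ is the kernel of $\lambda$ on $\pi_i$. To see that it is torsion, it suffices to show that $\lambda_\Q:\Si\PP^\infty_\Q\to\KGL_\Q$ has a retraction in $\SH(\Z)_\Q$, where the subscript denotes rationalization. The minus part of the source vanishes, because it is detected by real realization \cite{Ba} and $\R\PP^\infty$ is rationally acyclic. The plus part of $\SH(\Z)_\Q$ is the category of Beilinson motives, in which the Chern character gives $\KGL_\Q\simeq\bigoplus_{i\in\Z}\Q(i)[2i]$; see \cite[\S\S14, 16.2]{CD}. The components of $\lambda_\Q$ are the classes $c_1(L)^i/i!$ for $i\ge1$. By the projective bundle formula, they identify $\Si\PP^\infty_\Q$ with the summand $\bigoplus_{i\ge1}\Q(i)[2i]$. \qed

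\vskip .2cm
\noindent{\bf Proof of Theorem \ref{main.1}(iii).}
Suppose that some section is a map of H-spaces. Evaluate it on the reduced tautological classes of $\BGL_1$ and $\BGL_2$, and pass to $\SH(\R)$. This gives maps $s_n:\Si\BGL_n\to\Si\PP^\infty$ for $n=1,2$, with
\[
\lambda s_1=\lambda,\qquad s_2d=2s_1,
\]
where $d$ classifies $L\oplus L$. Let $f$ be the real realization of $s_1$, a stable self-map of $\R\PP^\infty$.

The double of a real line bundle is orientable. So the realization of $d$, and hence $2f$, factors through $\mathrm{BSO}(2)=\C\PP^\infty$. The group $\tKU^0(\R\PP^\infty)$ is the group $\Z_2$ of $2$-adic integers, which is $3$-divisible. It therefore has no nonzero homomorphism to $\tKU^0(\C\PP^\infty)=\prod\Z$. Thus $2f^*=0$ on $\Z_2$, and so $f^*=0$.

On the other hand, by Morel's theorems \cite{Mo}, the restriction of $s_1$ to $\PP^1$ is the inclusion multiplied by some $\alpha\in\GW(\R)$. The identity $\lambda s_1=\lambda$ forces $\alpha$ to have rank $1$, so its signature is odd. Hence $f$ is an isomorphism on $H_1$, and a cellular approximation of $f$ restricts to a stable self-equivalence of $\R\PP^2$. Since $\tKU^0(\R\PP^\infty)\to\tKU^0(\R\PP^2)=\Z/2$ is onto, $f^*\ne0$. This is a contradiction. \qed

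\section{\bf The splittings for Hermitian K-theory: proof of Theorem \ref{main.2}}

From now on we work in $\SH$, with its six operations \cite{CD}. By base change it is enough to prove (i) for $S=\Spec\Z$ and (ii) for $S=\Spec\Z[1/2]$. Part (iii) then follows from (G4) by adjunction. Apart from spectra of fields, all schemes below are quasi-projective over $S$.

\subsection{The transfers to be used}
The schemes $Y_k(V)$ are not proper, and we shall need to stratify them. For this reason we use compact supports.

\begin{definition}
Let $p:Y\to X$ be a morphism and $\xi$ a virtual vector bundle on $Y$. We call $(Y,\xi)$ \emph{dualizable over} $X$ if $p_!\Sigma^\xi\one$ is dualizable in $\SH(X)$. In that case, for $\phi\in Z^0(Y)$, we let
\[
\int_{Y/X}^\xi\phi\ \in Z^0(X)
\]
be the trace of multiplication by $\phi$, that is, of the map
\[
p_!\Sigma^\xi\one\to p_!\Sigma^\xi p^*Z\simeq p_!\Sigma^\xi\one\otimes Z .
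\]
We omit $\xi$ when it is zero. We put $\chi_c(Y/X)=\int_{Y/X}1$, and $\epsilon(W)=\chi(\Sigma^W\one)$ for a virtual bundle $W$ on $X$.
\end{definition}

The next two propositions are proved in section 4.

\begin{proposition}\label{rules}
\begin{enumerate}[\rm(a)]
\item The integral is additive in $\phi$, natural in $Z$, and compatible with base change. Moreover $\int_{Y/X}p^*\psi=\chi_c(Y/X)\psi$, and adding $p^*W$ to $\xi$ multiplies the integral by $\epsilon(W)$.
\item Let $Y'\subset Y$ be closed. If two of $(Y,\xi)$, $(Y',\xi)$, $(Y-Y',\xi)$ are dualizable, so is the third, and the integral over $Y$ is the sum of the other two.
\item Let $Y'\to Y$ be a torsor under a vector bundle $W$. Then $(Y',\xi+W)$ is dualizable if and only if $(Y,\xi)$ is, and $\int_{Y'/X}^{\xi+W}\phi=\int_{Y/X}^\xi\phi$.
\item If $Y_1$ and $(Y_2,\xi)$ are dualizable over $X$, so is $(Y,\xi)$ for $Y=Y_1\times_XY_2$, and $\int_{Y/X}^\xi\phi=\int_{Y_2/X}^\xi\int_{Y/Y_2}\phi$.
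\item Let $g:X'\to X$ be smooth and projective, and let $(Y,\xi)$ be dualizable over $X'$. Then it is dualizable over $X$, and $\int^\xi_{Y/X}\phi$ depends only on $g$ and on the class $\int^\xi_{Y/X'}\phi$.
\item Let $g:X'\to X$ be a finite \'etale map of smooth $\Z[1/2]$-schemes and $P$ a symmetric form on $X'$. Then $\int_{X'/X}[P]=[g_*P]$ in $\KQ^0(X)$, where $g_*P$ carries the trace of the form of $P$.
\end{enumerate}
\end{proposition}

For a symmetric form $V$ of rank $2m>0$, we use two more smooth $X$-schemes. The first is $B(V)$, the quotient of $Y_m(V)$ by the free involution $P\mapsto P^\perp$. The second is $D(V)$, the scheme of unordered orthogonal decompositions of $V$ into $m$ nondegenerate planes.

\begin{proposition}\label{dual}
\begin{enumerate}[\rm(a)]
\item For every form $V$ on $X$, every $k$ and every integer $a$, the pair $(Y_k(V),aP)$ is dualizable over $X$.
\item $B(V)$ is dualizable over $X$.
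\item For each $m$ there is an even integer $N>0$ such that $D(V)$ is dualizable over $X$ whenever $V$ has rank $2m$ and $N$ is invertible on $X$.
\end{enumerate}
\end{proposition}

Let $e,f$ be the standard basis of $H$, with $b(e,f)=1$. On $Y_k(V\perp H)$, let $e_P$ be the orthogonal projection of $e$ to $P$. We have $e_P=0$ exactly when $P\subset V\oplus\cO e$. Such a $P$ is the graph of a functional on a nondegenerate subbundle of $V$, and is isometric to that subbundle. Thus:
\begin{equation}\label{closed.stratum}
\{e_P=0\}\ \text{is the total space of the vector bundle $P^\vee\cong P$ over } Y_k(V).
\end{equation}
In the symplectic case this is part of the geometry studied in \cite{PW1}.

\subsection{The symplectic case}
Let $E=\Si\BSp_2$. Write $\{P\}\in E^0(Y)$ for the class of a symplectic plane $P$ on $Y$. For a symplectic form $V$ of rank $2m$ on a smooth $\Z$-scheme $X$, define
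\[
s(V)=\int_{Y_2(V)/X}^{mP}\{P\}\in E^0(X).
\]

\noindent{\bf Proof of Theorem \ref{main.2}(i).}
We first show that $s(V\perp H)=s(V)$. Over the open subscheme of $Y_2(V\perp H)$ where $e_P\neq0$, the vectors $v\in P$ with $b(e_P,v)=1$ form an affine bundle, on which $P\cong H$. So $\{P\}=0$ on this open subscheme. By \eqref{closed.stratum} and Proposition \ref{rules}(c), the closed complement, with twist $(m+1)P$, contributes $s(V)$. Now apply Proposition \ref{rules}(b).

Next we show that $\lambda s(V)=b_1(V)$. Let $p:Y_2(V)\to X$ be the projection. Both $P$ and the tangent bundle $\Hom(P,P^\perp)$ of $p$ have trivial determinant. So the Thom isomorphisms give
\[
p_!\Sigma^{mP}\one\otimes\KQ\simeq p_\sharp\one\otimes\KQ,
\]
compatibly with multiplication by $\zeta=b_1(P)$. By the quaternionic projective bundle theorem \cite{PW1}, the dual of this module is free on $1,\zeta,\dots,\zeta^{m-1}$, and
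\[
\zeta^m-b_1(V)\zeta^{m-1}+\dots+(-1)^mb_m(V)=0 .
\]
By (T3), the trace of multiplication by $\zeta$ is $b_1(V)$.

The classes $s(P)$ on the schemes $Y_{2m}(H^{2m})$ are therefore compatible, and come from a map $s:\Si\BSp_\infty\to E$. The maps $\lambda s$ and $\iota$ agree on each $Y_{2m}(H^{2m})$. The cohomology of these Grassmannians is generated over that of the base by the Borel classes of $P$ \cite[\S11]{PW1}. So the restriction maps are onto, $\lim^1$ vanishes, and $\lambda s=\iota$. \qed

\subsection{The orthogonal case}
For the rest of this section $S=\Spec\Z[1/2]$, all forms are symmetric, and $E=\Si\BO_2$.

A \emph{characteristic class} with values in $Z$ assigns to each isometry class of forms $V$ on a smooth $S$-scheme $X$ an element $\phi(V)\in Z^0(X)$, compatibly with pullback. We also consider classes defined in a single rank; these can be extended by zero to the other ranks. Put
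\[
(\sigma\phi)(V)=\phi(V\perp H).
\]
Let $\cR$ be the commutative ring of classes with values in $\one$. Let $\cF$ be the $\cR$-module of classes $\phi$ with values in $E$ such that $\lambda\phi=0$.

\begin{proposition}\label{lift}
For each $m\ge0$ there is a characteristic class $s_m$ of forms of rank $2m$, with values in $E$, such that $\lambda s_m(V)=[V]-m[H]$.
\end{proposition}

\begin{proposition}\label{extend}
For each $\delta\in\cF$ and each $n\geq 0$, there is $\delta'\in\cF$ such that $\sigma\delta'=\delta$ on forms of rank $n$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main.2}(ii).}
Assume both propositions, and take $s_0=0$. The class $\delta=s_m-\sigma s_{m+1}$ lies in $\cF$. Adding to $s_{m+1}$ the class $\delta'$ of Proposition \ref{extend}, we arrange inductively that $\sigma s_{m+1}=s_m$ for all $m$. The classes $s_m(P)$ on the schemes $Y_{2m}(H^{2m})$ are then compatible, and give a pointed map $s':\BO_\infty\to\rQ(\BO_2)$.

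By (G4), $\theta=\lambda s'$ is a self-map of the motivic space $\BO_\infty$. It agrees with the identity on each $Y_{2m}(H^{2m})$. For $U\in\Sm_S$, the object $U\times S^i$ is compact, so $\theta$ induces the identity on free homotopy classes of maps $U\times S^i\to\BO_\infty$. The space of sections of $\BO_\infty$ over $U$ is an infinite loop space by (G4), so its fundamental groups act trivially on its homotopy groups. It follows that $\theta$ is bijective on components and on all homotopy groups. So $\theta$ is an equivalence, and the adjoint $s$ of $s'\theta^{-1}$ satisfies $\lambda s=\iota$. \qed

\subsection{Lifting in a fixed rank}
We shall use the following criterion.
\begin{enumerate}
\item[(U)] An element of $\one^0(X)$ is a unit if, at every residue field $F$ of $X$, its rank and all its signatures are $\pm1$.
\end{enumerate}
Indeed, restriction to the residue fields is conservative \cite[Proposition B.3]{BH}, and $\one^0(F)=\GW(F)$ by \cite{Mo} and \cite[Theorem 10.12]{BH}. Finally, an element of $\GW(F)$ whose rank and signatures vanish is nilpotent.

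We shall apply (U) to polynomials in a class $u(V)=\chi_c(W(V)/X)$, where $W$ is one of $Y_k$, $B$, $D$, and $V$ has rank $2m$. Over an algebraically closed field $V\cong H^m$. The rank of $u(H^m)$ is constant on the base, as one sees by mapping to $\KGL$. So the rank of $u$ is always the Euler characteristic of $W(H^m)(\C)$. Over a real closed field, $V$ is one of the $2m+1$ diagonal forms with entries $\pm1$. So the signatures of $u$ belong to a finite set, namely the compactly supported Euler characteristics of the manifolds $W(V)(\R)$.

\vskip .2cm
\noindent{\bf Proof of Proposition \ref{lift}.}
Let $E_+=\Si_+\BO_2$, and let $\lambda_+:E_+\to\KQ$ classify the tautological form. Write $\{P\}\in E_+^0(Y)$ for the class of a form $P$ of rank $2$ on $Y$. Call a characteristic class with values in $\KQ$ \emph{liftable} if it is the image of a class with values in $E_+$.

We first prove, by induction on $m$, that $V\mapsto[V]$ is liftable in rank $2m$. This is clear for $m\le1$, so let $m\ge2$. Let $J$ be the set of $\one$-valued classes $u$ in rank $2m$ such that $u(V)[V]$ is liftable. It is an ideal, and we must show that $1\in J$.

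\vskip .1cm
\emph{Step 1: $h=1+\langle-1\rangle$ lies in $J$.}
We have $h[V]=[V\perp-V]=\hyp[V]$, where $\hyp:\KGL\to\KQ$ is the hyperbolic map. By Theorem \ref{main.1}, the class $[V]\in\KGL^0(X)$ lifts naturally to $\Si_+\rB\Gm$. The hyperbolic functor $\rB\Gm\to\BO_2$ carries this lift to a lift of $\hyp[V]$.

\vskip .1cm
\emph{Step 2: $[V]$ is liftable over $S'=\Spec\Z[1/N]$}, with $N$ as in Proposition \ref{dual}(c).
Over a field, $D(V)$ is the variety of maximal tori of $\mathrm{SO}(V)$. By Ananyevskiy's theorem \cite{An}, the $\A^1$-Euler characteristic of the variety of maximal tori of a reductive group over $\R$ is a unit in $\GW(\R)$. So the manifolds $D(V)(\C)$ and $D(V)(\R)$ have Euler characteristic $\pm1$. By Poincar\'e duality the same holds with compact supports. By (U), $\chi_c(D(V)/X)$ is a unit.

There is a finite \'etale cover $g:D'\to D(V)$ of degree $m$, which selects one plane $P$ of the decomposition, and $g_*P\cong V$. Put
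\[
s'(V)=\chi_c(D(V)/X)^{-1}\int_{D(V)/X}\int_{D'/D(V)}\{P\}.
\]
Proposition \ref{rules}(a) and (f) give $\lambda_+s'(V)=[V]$.

\vskip .1cm
\emph{Step 3: $4\in J$.}
Let $j:S'\to S$ be the inclusion and $i$ its reduced closed complement. Then $[\one,i_*\one]$ is a finite product of rings $\GW(\mathbb F_p)$. In each of these $2-2\langle-1\rangle=0$, because $\langle1,1\rangle\cong\langle-1,-1\rangle$ over $\mathbb F_p$. By the localization sequence $j_\sharp\one\to\one\to i_*\one$, the endomorphism $2-2\langle-1\rangle$ of $\one$ factors as
\[
\one\xrightarrow{\ \kappa\ }j_\sharp\one\to\one .
\]
For $V$ on $X$, write $X'=X\times_SS'$. The composite
\[
\Si_+X\xrightarrow{\ \kappa\ }\Si_+X'\xrightarrow{s'(V|_{X'})}E_+
\]
is natural in $(X,V)$ and lifts $(2-2\langle-1\rangle)[V]$. So $J$ contains $(2-2\langle-1\rangle)+2h=4$.

\vskip .1cm
\emph{Step 4: $J$ contains a class $u=\chi_c(W(V)/X)$ of odd rank.}
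The space $Y_{2r}(H^m)(\C)$ is homotopy equivalent to the real Grassmannian $\Gr_{2r}(\R^{2m})$, whose Euler characteristic is $\binom mr$.

If $m$ is not a power of $2$, choose $0<r<m$ with $\binom mr$ odd, and take $W=Y_{2r}$. Then
\[
u(V)[V]=\int_{Y_{2r}(V)/X}\bigl([P]+[P^\perp]\bigr).
\]
This is liftable: integrate the lifts of $[P]$ and $[P^\perp]$ given by induction.

If $m$ is a power of $2$, take $W=B$. The rank of $u$ is $\frac12\binom m{m/2}$, which is odd. For the double cover $g:Y_m(V)\to B(V)$ we have $g_*P\cong V$. So by Proposition \ref{rules}(f),
\[
u(V)[V]=\int_{B(V)/X}\int_{Y_m(V)/B(V)}[P].
\]
This is liftable by induction, since $P$ has even rank $m<2m$.

\vskip .1cm
\emph{Step 5: $1\in J$.}
Let $r_1,\dots,r_t$ be the rank and the possible signatures of $u$. They are all odd. Put $q(x)=\prod(x-r_i)$ and $c=q(0)$. Since $c^2\equiv1\pmod4$, the class $1-c\,q(u)$ lies in the ideal $(4,u)\subset J$. Its rank and signatures are all $1$, so it is a unit by (U). This completes the induction.

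\vskip .1cm
It remains to pass from $E_+=\one\oplus E$ to $E$. Subtract from a lift of $[V]$ its value on $H^m$. We obtain classes $a$ and $a'$, with values in $\one$ and in $E$, that vanish on $H^m$ and satisfy
\[
[V]-m[H]=a(V)[H]+\lambda a'(V).
\]
Let $\bar a(V)\in\KGL^0(X)$ be the image of $a(V)$. It has rank zero, because $V$ is \'etale-locally hyperbolic, and $a(V)[H]=\hyp\bar a(V)$. By Theorem \ref{main.1}(ii), $\bar a(V)$ lifts naturally to $\Si\rB\Gm$. Add the image of this lift in $E^0(X)$ to $a'(V)$. The result is the required class $s_m(V)$. \qed

\subsection{Extending characteristic classes}
\noindent{\bf Proof of Proposition \ref{extend}.}
For $\phi\in\cF$, $k\ge0$ and $a\in\Z$, define
\[
(I_{k,a}\phi)(V)=\int_{Y_k(V)/X}^{aP}\phi(P),
\]
and put $I_{k,a}=0$ for $k<0$. By Proposition \ref{rules}(a), $I_{k,a}\phi\in\cF$. On forms of rank $n$ we have $I_{n,0}\delta=\delta$. So it suffices to prove that
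\begin{equation}\label{claim}
I_{k,a}\phi\in\sigma\cF\qquad\text{for all $k$, $a$ and $\phi$.}
\end{equation}

\emph{Step 1: two scalar classes.}
Let $\bar C(V)=\{w\in V: b(w,w)=0\}$, and let $C(V)$ be the complement of the zero section in it. Then $C(V)$ is the complement of the zero section in the tautological line bundle $L$ over the smooth projective quadric $X'$ of isotropic lines in $V$. By Proposition \ref{rules}(b), (c) and (e), both $C(V)$ and $\bar C(V)$ are dualizable over $X$. Put $\gamma(V)=\chi_c(\bar C(V)/X)$ and $\epsilon_1=\epsilon(\cO)$, and regard $\gamma$ and $\epsilon$ as elements of $\cR$.

Since $\epsilon_1^2=1$, we have $\sigma\epsilon=\epsilon$. The scheme $\bar C(V\perp H)$ has the equation $b(v,v)+2xy=0$. Its open part $x\neq0$ is $V\times\Gm$, and its closed part $x=0$ is $\bar C(V)\times\A^1$. Therefore
\[
\sigma\gamma=(\epsilon_1-1)\epsilon+\epsilon_1\gamma,\qquad\text{so}\qquad
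\gamma=\sigma\bigl(\epsilon_1\gamma+(\epsilon_1-1)\epsilon\bigr).
\]
Thus $\epsilon_1$, $\epsilon$ and $\gamma$ lie in $\sigma\cR$. As $\sigma$ is multiplicative, multiplication by these classes preserves $\sigma\cF$.

\vskip .1cm
\emph{Step 2: a stratification.}
We prove \eqref{claim} by induction on $k$. By the inductive hypothesis there is $\psi\in\cF$ with $\sigma\psi=I_{k-2,a}(\sigma\phi)$. Define $\phi'\in\cF$ by
\[
\phi'(V)=\int_{\Gm\times X/X}\phi(V\perp\langle t\rangle),
\]
where $t$ is the coordinate on $\Gm$. We shall prove that
\begin{equation}\label{recursion}
\sigma I_{k,a}\phi=I_{k,a-1}\phi+\epsilon_1^a\,\epsilon\,I_{k-1,a}\phi'+\epsilon\,I_{k-2,a+1}(\sigma\phi)+\epsilon\,(\gamma-1)\psi .
\end{equation}

On $Y_k(V\perp H)$ put $w=e-e_P\in P^\perp$ and $t=b(e_P,e_P)=-b(w,w)$. We use the four strata
\[
\begin{aligned}
T_1&=\{e_P=0\}, & T_2&=\{t\ne0\},\\
T_3&=\{w=0\}, & T_4&=\{t=0,\ e_P\ne0,\ w\ne0\}.
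\end{aligned}
\]
The descriptions below show that each stratum is smooth over $X$, and dualizable with the twist $aP$. By Proposition \ref{rules}(b), it is enough to identify their contributions with the four terms of \eqref{recursion}. For $T_1$ this follows from \eqref{closed.stratum} and Proposition \ref{rules}(c).

For the other strata we use the Eichler transformations. An element $x$ of the additive group $V$ acts on $V\perp H$ by the isometry
\[
e\mapsto e,\qquad v\mapsto v-b(x,v)e,\qquad f\mapsto f+x-\tfrac12b(x,x)e .
\]
This action preserves the strata. It is simply transitive on the scheme $\Phi$ of isotropic vectors $f'$ with $b(e,f')=1$. Hence a scheme with an equivariant map to $\Phi$ is the product of $V$ with its fibre over $f$.

On $T_2$ such a map is $f'=(2e_P-e)/2t$. On its fibre over $f$ we have $e_P=\frac12e+tf$, and $e_P$ and $w$ span $H$. So the fibre consists of the forms $P=\cO(\frac12e+tf)\perp P'$, with $t$ a unit and $P'\subset V$. Thus
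\[
T_2\cong V\times_X\bigl(\Gm\times Y_{k-1}(V)\bigr),\qquad P\cong\langle t\rangle\perp P'.
\]
Proposition \ref{rules}(a), (c) and (d) give the second term of \eqref{recursion}.

On $T_3$ and $T_4$, the vector $e_P$ is isotropic and nowhere zero. For $i=3,4$, let $\widetilde T_i\to T_i$ parametrize the isotropic vectors $f'\in P$ with $b(e_P,f')=1$. This is a torsor under the vector bundle $(P\cap e_P^\perp)/\cO e_P$, and it maps equivariantly to $\Phi$. On the fibre over $f$, the vector $w$ is orthogonal to $f\in P$, and $b(w,e)=b(w,w)=0$. So $w$ is an isotropic vector of $V$, and
\[
P=\bigl(\cO(e-w)\oplus\cO f\bigr)\perp P'\cong H\perp P',\qquad P'\subset V,\quad P'\perp w .
\]
Conversely, every such pair $(P',w)$ determines a point of the fibre. The vector bundle of the torsor pulls back to $P'$. By Proposition \ref{rules}(a) and (c), the contribution of $T_i$ is therefore
\[
\epsilon(V)\int_{\Gamma_i/X}^{(a+1)P'}(\sigma\phi)(P').
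\]
Here $\Gamma_3=Y_{k-2}(V)$, and $\Gamma_4$ is the scheme of pairs $(P',w)$ with $w\in C(V)$ and $P'\subset w^\perp$ nondegenerate of rank $k-2$. For $i=3$ this is the third term of \eqref{recursion}.

For $i=4$, send $P'$ to its isometric image in $w^\perp/\cO w$. This makes $\Gamma_4$ a torsor under $\Hom(P',\cO w)\cong P'$ over
\[
\Gamma=C(V)\times_{X'}Y_{k-2}(L^\perp/L).
\]
So the integral over $\Gamma_4$ equals $\int_{\Gamma/X}^{aP'}(\sigma\phi)(P')$. Over the quadric $X'$, (T1) gives
\[
\int_{\Gamma/X'}^{aP'}(\sigma\phi)(P')=\chi_c(C(V)/X')\,(\sigma\psi)(L^\perp/L)=\int_{C(V)/X'}(\sigma\psi)(L^\perp/L).
\]
By Proposition \ref{rules}(e), the two outer integrals remain equal when taken over $X$. On the affine bundle over $C(V)$ that parametrizes hyperbolic partners of $w$, we have $(L^\perp/L)\perp H\cong V$. So $(\sigma\psi)(L^\perp/L)=\psi(V)$ on $C(V)$. The integral over $\Gamma_4$ is therefore $\chi_c(C(V)/X)\psi(V)=(\gamma(V)-1)\psi(V)$. This proves \eqref{recursion}.

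\vskip .1cm
\emph{Step 3: the induction.}
The last term of \eqref{recursion} involves $\psi$ rather than $\sigma\psi$, so we carry a stronger statement through the induction. Let $\cF^\infty$ be the sum of all subgroups $G\subset\cF$ with $G\subset\sigma G$. Then $\sigma\cF^\infty=\cF^\infty$. We show that
\[
I_{k,a}\phi\in\cF^\infty\qquad\text{for all $k$, $a$ and $\phi$,}
\]
which implies \eqref{claim}.

By Step 1, $\sigma$ maps the subring $\mathcal A\subset\cR$ generated by $\epsilon_1$, $\epsilon$ and $\gamma$ onto itself. Hence $\mathcal A\cF^\infty\subset\sigma(\mathcal A\cF^\infty)$, and $\cF^\infty$ is an $\mathcal A$-module.

The statement is trivial for $k<0$. Assume it for all indices smaller than $k$. Then $\psi$ can be chosen in $\cF^\infty$, and the last three terms of \eqref{recursion} lie in $\cF^\infty$. Thus
\[
I_{k,a-1}\phi\equiv\sigma I_{k,a}\phi\pmod{\cF^\infty}\qquad\text{for all }a\in\Z .
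\]
So the subgroup $G$ generated by $\cF^\infty$ and the classes $I_{k,a}\phi$, $a\in\Z$, satisfies $G\subset\sigma G$. Hence $G\subset\cF^\infty$. \qed

\section{\bf The motivic transfer with compact supports}

\subsection{Formal properties}
\noindent{\bf Proof of Proposition \ref{rules}.}
Part (a) follows from (T1), base change and the projection formula. Multiplication by $\phi$ is a natural transformation $p_!(-)\to p_!(-)\otimes Z$ on $\SH(Y)$. Applying it to the localization sequence and using (T2) gives (b). For a torsor $\pi:Y'\to Y$ under $W$, purity and homotopy invariance give an $\SH(Y)$-linear equivalence $\pi_!\Sigma^W\pi^*\simeq\id$. This gives (c).

For (d), let $p_i:Y_i\to X$ be the projections and $M=p_{1!}\one$. The map whose trace we want is obtained by applying the $\SH(X)$-linear functor $p_{2!}\Sigma^\xi$ to multiplication by $\phi$,
\[
p_2^*M\to p_2^*M\otimes Z .
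\]
The trace on a tensor product can be computed one factor at a time, and a linear functor commutes with the partial trace over $M$. This gives (d).

Part (e) is a form of the Lefschetz--Verdier formula; compare \cite{Ho}. We have $g_!=g_\sharp\Sigma^{-T_g}$, and the twist multiplies traces by a fixed unit. So it suffices to prove the following: if $M\in\SH(X')$ is dualizable and $\alpha:M\to M\otimes g^*Z$, then $g_\sharp M$ is dualizable and $\tr(g_\sharp\alpha)$ depends only on $\tr(\alpha)$.

For $A,B\in\SH(X')$, the projection formulas give maps
\[
\begin{aligned}
u&:g_*(A\otimes B)\to g_*(A\otimes g^*g_\sharp B)\simeq g_*A\otimes g_\sharp B,\\
v&:g_*A\otimes g_\sharp B\simeq g_\sharp(g^*g_*A\otimes B)\to g_\sharp(A\otimes B).
\end{aligned}
\]
Since $\Hom(g_\sharp M,-)\simeq g_*(M^\vee\otimes g^*(-))\simeq g_*M^\vee\otimes(-)$, the object $g_\sharp M$ is dualizable with dual $g_*M^\vee$. Its coevaluation is $\one\to g_*\one\to g_*(M^\vee\otimes M)$ followed by $u$. Its evaluation is $v$ followed by $g_\sharp(M^\vee\otimes M)\to g_\sharp\one\to\one$.

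Let $q_1,q_2$ be the projections of $X'\times_XX'$ and $\Delta$ the diagonal. For $F\in\SH(X'\times_XX')$ there is a natural composite
\[
g_*\Delta^*F\to g_*q_{1\sharp}F\xleftarrow{\ \sim\ }g_\sharp q_{2*}F\to g_\sharp\Delta^*F .
\]
The outer maps come from $F\to q_1^*q_{1\sharp}F$ and $q_2^*q_{2*}F\to F$. The middle map is the exchange map, which is invertible because $g$ is proper. For $F=q_1^*A\otimes q_2^*B$, the composite is $vu$. Taking $F=\Delta_*(-)$ defines a natural transformation $\nu:g_*\to g_\sharp$. The map $F\to\Delta_*\Delta^*F$ becomes invertible after applying $\Delta^*$, so $vu=\nu_{A\otimes B}$. By naturality of $u$ and $\nu$, the trace of $g_\sharp\alpha$ is now the composite
\begin{equation}\label{LV}
\one\to g_*\one\xrightarrow{\ \nu\ }g_\sharp\one\xrightarrow{g_\sharp\tr(\alpha)}g_\sharp g^*Z\to Z .
\end{equation}
This proves (e).

For (f), compare \cite[\S7]{HJNY}; here is a direct argument. When $g$ is finite \'etale, $\nu$ is the canonical equivalence $g_*\simeq g_\sharp$. By \eqref{LV}, the integral is then induced by the counit $g_\sharp g^*\KQ\to\KQ$. On the other hand, $\KQ$ is assembled from the shifted Grothendieck--Witt spectra of \cite{Schl}, with structure maps given by products with a class from the base. By the projection formula, the pushforward of forms along $g$ commutes with these maps. So it defines a map $\tau:g_*g^*\KQ\to\KQ$ in $\SH(X)$.

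Under $g_*\simeq g_\sharp$, the adjoint of $\tau$ is the restriction of $g^*\tau$ to the summand of $g^*g_*g^*\KQ$ given by the diagonal of $X'\times_XX'$. Pushforward of forms commutes with base change and disjoint unions. So this restriction is the pushforward along the identity of $X'$, which is the identity. Hence $\tau$ is the counit, and (f) follows. \qed

\subsection{Dualizability}
\noindent{\bf Proof of Proposition \ref{dual}.}
(a) We use induction on $k$, for all $X$ and $V$ at once. Let $G_r$ be the scheme of totally isotropic subbundles $R\subset V$ of rank $r$. It is smooth and projective over $X$. Stratify $\Gr_k(V)$ by the rank $r$ of the radical $R$ of $b|_P$. The stratum of rank $r$ is the $G_r$-scheme $Y_{k-r}(R^\perp/R)$, and on it $P$ is an extension of the tautological form by $R$.

For $r>0$ this stratum, with twist $aP$, is dualizable over $G_r$ by induction. It is then dualizable over $X$ by Proposition \ref{rules}(e). The pair $(\Gr_k(V),aP)$ is dualizable by the same rule. By Proposition \ref{rules}(b), so is the remaining stratum $(Y_k(V),aP)$.

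(b) We use induction on $m$. The involution $P\mapsto P^\perp$ is defined on all of $\Gr_m(V)$, and its fixed scheme is $G_m$. Let $U$ be the quotient of $\Gr_m(V)-G_m$ by it. Since $2$ is invertible, the involution acts by $-1$ on the normal bundle of $G_m$. So its fixed scheme on the blowup along $G_m$ is the exceptional divisor, and the quotient of the blowup is smooth and projective over $X$. In this quotient, $U$ is the complement of a smooth projective divisor. Hence $U$ is dualizable.

The involution preserves the radical $R=P\cap P^\perp$. So $U$ is stratified by the $G_r$-schemes $B(R^\perp/R)$, for $0\le r<m$. Those with $r>0$ are dualizable over $X$, by induction and Proposition \ref{rules}(e). Therefore so is $B(V)$.

(c) Let $G=\mathrm O(H^m)$. Consider reduced, invariant, locally closed subschemes $W$ of the projective spaces of representations of $G_\Q$. Call $W$ \emph{good} if, for some $N$, it has an equivariant model over $\Z[1/N]$ whose twist by any $G$-torsor over any $\Z[1/N]$-scheme is dualizable. A smooth projective $W$ is good, by spreading out. By Proposition \ref{rules}(b), if two of $W$, an invariant closed subvariety and its complement are good, so is the third.

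Every $W$ is good, by induction on the dimension. Indeed, choose a projective equivariant resolution of singularities $W'$ of the closure of $W$. Then $W$ and $W'$ share a dense invariant open subscheme, whose complements in both have smaller dimension.

The affine variety $D(H^m)_\Q$ embeds equivariantly in a representation, so it is good. Finally, $D(V)$ is the twist of $D(H^m)$ by the torsor $\mathrm{Isom}(H^m,V)$. \qed

\end{document}
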